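\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\atsp}{\textsc{ATSP}}
\newcommand{\pathatsp}{\textsc{path~ATSP}}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\val}{\mathit{val}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{On Integrality Ratios for Asymmetric TSP\\
in the Lasserre Hierarchy with Precedence Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove lower bounds for strong relaxations of the Asymmetric Traveling
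Salesman Problem (\atsp). The standard LP can be tightened by adding
inequalities that come from instances with few cities, by adding flow or
precedence variables, and by applying a Lift-and-Project method. We study
one semidefinite hierarchy that combines all three. Its level $t$ has a
variable for every event determined by the relative order and the
adjacencies of $t$ cities, and it imposes every identity that these events
satisfy on tours.

Our main result is that the integrality ratio of this hierarchy is at least
$\frac32-\eps$ for \atsp, and at least $2-\eps$ for \pathatsp, after
$\Omega(\log n)$ levels on $n$ cities. The same ratios follow for the
Sherali-Adams and Lasserre systems applied to the multi-commodity flow and
precedence formulations, even after all local cuts of a fixed order have been
added. For \pathatsp\ this matches the best lower bound known for the
standard LP alone.

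The hard instances have two edges of cost one, and all their other edges are
free. The number of levels is optimal for these instances, up to a constant
factor. The proof rests on the inability of a bounded polynomial of low
degree to carry out a binary search.
\end{abstract}

\section{Introduction}

An instance of the Asymmetric Traveling Salesman Problem (\atsp) consists of
$n$ cities and nonnegative costs $c(u,v)$ that obey the triangle inequality
but need not be symmetric. One asks for a cheapest Hamiltonian dicycle. In
\pathatsp\ one asks for a cheapest Hamiltonian dipath between two given
cities.

Most approximation guarantees for these problems are proved against the LP
relaxation of Dantzig, Fulkerson and Johnson, which we call the standard~LP.
Many other formulations have been proposed; see the survey~\cite{RT12}. The
\emph{integrality ratio} of a relaxation is the supremum, over all instances,
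of the optimal cost divided by the value of the relaxation.

For the standard~LP, Charikar, Goemans and Karloff~\cite{CGK06} proved that
this ratio is at least~$2$, and Friggstad, Gupta and Singh~\cite{FGS} gave a
simple example with the same ratio for \pathatsp. The first constant upper
bound is due to Svensson, Tarnawski and V\'egh~\cite{STV20}. After
improvements in~\cite{TV22,Vyg26}, Hajiaghayi and Yun~\cite{HY26} obtained a
bound below $12.27$ for both problems. The known hardness of approximation is
far smaller: Karpinski, Lampis and Schmied~\cite{KLS15} proved NP-hardness
below the factor $\frac{75}{74}$. So hardness results leave open the
possibility that a moderately strengthened relaxation is almost exact.

We rule this out for a large class of relaxations. We first describe the
strengthenings that the class contains.

\subsection{Hierarchies of convex relaxations}

The first strengthening is Lift-and-Project. The systems of Sherali and
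Adams~\cite{SA90}, Lov\'asz and Schrijver~\cite{LS91}, and
Lasserre~\cite{Las02} tighten a given LP level by level, and the Lasserre
system is the strongest of them~\cite{Lau03}. Watson~\cite{Wat11} proved a
ratio of $\frac32$ for \atsp\ at level one of the first two systems, starting
from a version of the standard~LP without degree constraints. Cheriyan, Gao,
Georgiou and Singla~\cite{CGGS}, whose paper is our starting point, treated
level~$t$ of the Sherali-Adams system on the standard~LP. They proved the
ratios $1+\frac{1-\eps}{2t+3}$ for \atsp\ and $1+\frac{2-\eps}{3t+4}$ for
\pathatsp.

The second strengthening adds valid inequalities. A general way to obtain
them is to partition the cities into $k$ classes, shrink each class, and
impose the inequalities that hold for closed spanning walks on the $k$
resulting cities. For the symmetric problem, these are the local cuts of
Applegate, Bixby, Chv\'atal and Cook~\cite{ABCC01}; they include the comb
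inequalities with a bounded number of teeth. Carr~\cite{Carr04} showed how to
separate such inequalities in polynomial time for fixed~$k$, and
Goemans~\cite{Goe95} compared the worst-case strength of several classes.

The third strengthening adds variables. The multi-commodity flow
formulation~\cite{Wong80} records which edges precede a given city, and the
precedence formulations~\cite{GP99,SSB05} record which cities do. Such
variables describe global features of a tour, and a Lift-and-Project system
applied to these formulations can condition on those features.

The lower bounds above concern only the first strengthening, and the
instances of~\cite{CGGS} for the standard~LP do not survive the second
(Fact~\ref{fact:old}). A recent preprint~\cite{BI26} proves lower bounds for
arbitrary approximate linear and semidefinite formulations of the symmetric
problem. That model is more general than ours. However, no ratio for the
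symmetric problem can approach $\frac32$, because the standard~LP already
does better~\cite{KKO22}.

\subsection{Our results and their significance}

We handle the three strengthenings together, using one hierarchy that we call
the \emph{ordering system} (Definition~\ref{def:system}). Let $\val_t$ denote
its value at level~$t$, and let $\opt$ denote the optimal cost.

\begin{theorem}\label{thm:main}
Let $t\ge2$ be an integer and let $0<\eps<1$. There is a metric on
$n\le 2^{101t+8}\eps^{-5}$ cities, with two distinguished cities, such that
\[
\opt=3,\ \ \val_t\le2+\eps\quad\text{for \atsp},\qquad\qquad
\opt=2,\ \ \val_t\le1+\eps\quad\text{for \pathatsp}.
\]
\end{theorem}

Thus the ratios are $\frac32-o(1)$ and $2-o(1)$ at level $\Omega(\log n)$.
For the usual formulations this has the following consequence.

\begin{corollary}\label{cor:main}
Fix $k$ and $\eps>0$. Take the standard~LP, add the multi-commodity flow and
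precedence variables with their defining equations, and add every valid
inequality that involves at most $k$ cities. Add also every local cut of
order at most~$k$. After $\Omega(\log n)$ levels of the Lasserre system, the
resulting relaxation has integrality ratio at least $\frac32-\eps$ for \atsp\
and at least $2-\eps$ for \pathatsp. The same holds for the Sherali-Adams and
Lov\'asz-Schrijver systems.
\end{corollary}

Our digraph consists of two parallel dicycles of cost one. A tour can cross
from one to the other at many places. A crossing skips a city, and collecting
the skipped city takes one more lap. A single extra lap collects any number
of skipped cities. To charge for this lap, a relaxation must in effect single
out one crossing among many, which amounts to a binary search. We show that a
certificate of low level cannot do this. Conversely, binary search makes
level $\log_2n+O(1)$ exact on our instances (Proposition~\ref{prop:exact}).

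The results have three limitations. They do not determine the integrality
ratio of the standard~LP. For tours they give $\frac32$, and we do not know
whether the ratio~$2$ persists in the ordering system. Finally, they do not
cover time-indexed variables, which record the exact position of a city in
the tour. In particular, they do not give a lower bound for all symmetric
semidefinite relaxations in the sense of~\cite{BBH+}.

\section{Preliminaries}

We write $[N]$ for $\{1,\dots,N\}$, and $|a|$ for the number of ones in a
0/1 vector~$a$. A \emph{metric} on $V$ is a nonnegative function $d$ on
$V\times V$ with $d(v,v)=0$ that obeys the triangle inequality. Two cities
$u,v$ have the same \emph{location} if $d(u,v)=d(v,u)=0$. The \emph{metric
completion} of a strongly connected digraph with nonnegative edge costs is its
shortest-dipath metric.

This section treats both problems at once. A \emph{tour} means a Hamiltonian
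dicycle on $V$ in the case of \atsp, and a Hamiltonian dipath from $p$ to $q$
in the case of \pathatsp. We write $d(T)$ for the cost of a tour $T$, and
$\opt(d)$ for the least such cost. For nonempty $X\subseteq V$, containing $p$
and $q$ in the path case, $T[X]$ denotes the tour on $X$ obtained by skipping
the other cities.

\subsection{LP relaxations for Asymmetric TSP}

The standard~LP for \atsp\ minimizes $\sum_{u\ne v}c(u,v)x_{uv}$ subject to
\[
x(\delta^{in}(v))=x(\delta^{out}(v))=1\quad(v\in V),\qquad
x(\delta^{out}(S))\ge1\quad(\emptyset\ne S\subsetneq V),\qquad x\ge0 .
\]
Here $\delta^{in}$ and $\delta^{out}$ denote the sets of entering and leaving
edges. For \pathatsp, the indegree of $p$ and the outdegree of $q$ are zero,
and the cut constraints are imposed for $q\notin S$.

A \emph{local cut of order $k$} is an inequality
\[
\sum_{u\ne v}d(u,v)\,x_{uv}\ \ge\ \opt(d),
\]
where $d$ is a metric on $V$ with at most $k$ locations. The cut constraint
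for $S$ follows from a local cut of order two: take $d(u,v)=1$ for $u\in S$,
$v\notin S$, and $d(u,v)=0$ otherwise.

Fix a root city $r$, with $r=p$ in the path case, and read each tour starting
from $r$. The \emph{precedence variable} $y_{uv}$ indicates that $u$ comes
before $v$. The \emph{flow variable} $f^w_{uv}$ indicates that the edge $(u,v)$
lies on the part of the tour from $r$ to $w$.

\subsection{The ordering system}

A real function on tours is a \emph{junta on $X$} if its value at $T$ is
determined by the order in which $T$ visits $X$, together with the edges of
$T$ that have both ends in $X$. The order is cyclic for \atsp\ and linear for
\pathatsp. A \emph{$t$-junta} is a junta on a set of at most $t$ cities. For
example, $x_{uv}$, $y_{uv}$ and $f^w_{uv}$ are $4$-juntas.

Let $\J_t$ be the linear span of the $t$-juntas, and let $\Sigma_t$ be the
cone of finite sums of squares of members of $\J_t$. The product of a member
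of $\J_s$ and a member of $\J_t$ lies in $\J_{s+t}$. Every nonnegative
$t$-junta lies in $\Sigma_t$, since its square root is a $t$-junta.

\begin{definition}[The ordering system]\label{def:system}
A feasible solution at level $t$ is a linear functional $\pE$ on the real
functions on tours, such that $\pE[1]=1$ and $\pE[h]\ge0$ for all
$h\in\Sigma_t$. The value $\val_t$ is the infimum of $\pE[c(T)]$ over the
feasible solutions.
\end{definition}

For $t\ge2$, only the values of $\pE$ on products of two members of $\J_t$
matter, so this is a semidefinite program of size $n^{O(t)}$. Since $\pE$ acts
on functions, it respects every identity that holds on all tours. We obtain
feasible solutions from the following standard duality.

\begin{fact}\label{fact:dual}
If $c(T)-\beta$ is not in $\Sigma_t$, then $\val_t<\beta$.
\end{fact}
\begin{proof}
Let $\E$ be the average over all tours. The cone $\Sigma_t$ is generated by
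the compact set $\{h^2:h\in\J_t,\ \E[h^2]=1\}$, whose convex hull does not
contain zero. Hence $\Sigma_t$ is closed. So some linear functional is
nonnegative on $\Sigma_t$ and negative at $c(T)-\beta$. Add a small positive
multiple of $\E$ to make it positive at the function $1$, and then normalize.
\end{proof}

Next we show that the ordering system implies the local cuts. The idea of
fixing the order of a few representative cities is due to Carr~\cite{Carr04}.

\begin{lemma}\label{lem:shortcut}
For every metric $d$, the function $d(T)-d(T[X])$ is a sum of nonnegative
juntas on sets of the form $X\cup\{u,v\}$. Consequently, the slack of every
local cut of order $k$ lies in $\Sigma_{k+4}$.
\end{lemma}
\begin{proof}
Let $\rho(u)$ be the last city of $X$ that $T$ visits at or before $u$. By the
triangle inequality,
\[
x_{uv}\cdot\bigl(d(\rho(u),u)+d(u,v)-d(\rho(u),v)\bigr)
\]
is a nonnegative junta on $X\cup\{u,v\}$. Along the part of $T$ between
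consecutive cities $\rho,\rho'$ of $X$, these terms telescope to the cost of
that part minus $d(\rho,\rho')$. So their sum over all $u\ne v$ is
$d(T)-d(T[X])$.

If $d$ has at most $k$ locations, let $X$ contain one city from each, as well
as $p$ and $q$ in the path case. The remaining cities can be inserted into
$T[X]$ at no cost. Hence $d(T[X])-\opt(d)$ is a nonnegative junta on $X$, and
$d(T)-\opt(d)\in\Sigma_{k+4}$.
\end{proof}

Call an LP formulation \emph{$k$-local} if its variables, which include the
$x_{uv}$, stand for functions in $\J_k$, its equations hold on all tours, and
the slack of each of its inequalities lies in $\Sigma_k$. By
Lemma~\ref{lem:shortcut}, the formulation in Corollary~\ref{cor:main} is
$(k+4)$-local.

\begin{proposition}\label{prop:lasserre}
Level $t$ of the Lasserre system, applied to a $k$-local formulation, has
value at most $\val_{k(t+1)}$.
\end{proposition}
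\begin{proof}
A Lasserre solution is a linear functional $\Lambda$ on polynomials in the
variables, of degree at most $2t+2$, with the following properties. It has
$\Lambda(1)=1$, and it vanishes on the multiples of the equations, including
$y^2=y$ for each 0/1 variable $y$. It has $\Lambda(P^2)\ge0$ for
$\deg P\le t+1$, and $\Lambda(P^2g)\ge0$ for $\deg P\le t$ and each
inequality $g\ge0$.

Let $\pE$ be feasible at level $k(t+1)$. Define $\Lambda$ by reading a
polynomial as a function on tours and applying $\pE$. Multiples of the
equations become the zero function. If $\deg P\le t+1$, then
$P\in\J_{k(t+1)}$. If $\deg P\le t$ and $g=\sum_ih_i^2$ with $h_i\in\J_k$,
then $P^2g=\sum_i(Ph_i)^2\in\Sigma_{k(t+1)}$. So $\Lambda$ is a Lasserre
solution with the same cost as $\pE$.
\end{proof}

The next fact illustrates why new instances are needed. It is not used later.

\begin{fact}\label{fact:old}
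Fix an integer $w\ge1$. On the \atsp\ instances of~\cite{CGGS} for the
standard~LP, the local cuts of order $3w-1$ reduce the ratio to at most
$\frac{4w}{4w-2}+o(1)$ as the instances grow.
\end{fact}
\begin{proof}
After the edges of cost zero are contracted, the underlying graph of such an
instance consists of three internally disjoint paths with common ends. Each
path has at least $\ell$ edges, all of cost one, and $\opt\le4\ell+4$. For
$1\le i\le\lfloor\ell/w\rfloor$, contract everything except the $i$-th block of
$w$ edges on each path, and let $d_i$ be the undirected distance in the
result. Then $d_i$ has $3w-1$ locations, and $\sum_id_i\le c$.

In a closed spanning walk of the contracted graph, the edges of one path have
multiplicities of equal parity, and at most one of them is unused. Either two
paths are odd, or none is odd and one is fully used. The cost is then at least
$2w+2(w-1)$ or $2w+4(w-1)$, respectively. So $\opt(d_i)\ge4w-2$, and the local
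cuts force a cost of at least $\lfloor\ell/w\rfloor(4w-2)$.
\end{proof}

\section{The ordering system applied to ATSP}

\subsection{The hard instances}

Let $N,M$ be positive integers and let $m=NM$. The digraph $G=G(N,M)$ has the
$3m+N+3$ vertices
\[
s_0,\dots,s_N,\qquad u_0,\dots,u_m,\qquad v_0,\dots,v_m,\qquad g_1,\dots,g_m .
\]
We call $\{u_\tau,v_\tau\}$ the \emph{layer} $\tau$. The edges of cost zero are
\begin{itemize}
\item the edges of the dipath $s_0,s_1,\dots,s_N,u_0$;
\item for $\tau\in[m]$, all four edges from layer $\tau-1$ to layer $\tau$;
\item for $\tau\in[m]$, the edges $(u_{\tau-1},g_\tau)$ and $(g_\tau,u_\tau)$.
\end{itemize}
The two \emph{return edges} $(u_m,s_0)$ and $(v_m,v_0)$ have cost one. See
Figure~\ref{fig:G}. Let $c$ be the metric completion of $G$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[>=stealth,x=2cm,y=1cm,
  vx/.style={circle,draw,inner sep=1pt,minimum size=17pt,font=\small}]
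\foreach \i in {0,...,4}{
  \node[vx] (u\i) at (\i,1.3) {$u_{\i}$};
  \node[vx] (v\i) at (\i,0) {$v_{\i}$};}
\foreach \i/\j in {0/1,1/2,2/3,3/4}{
  \node[vx] (g\j) at (\i+0.5,2.1) {$g_{\j}$};
  \draw[->] (u\i)--(u\j); \draw[->] (v\i)--(v\j);
  \draw[->] (u\i)--(v\j); \draw[->] (v\i)--(u\j);
  \draw[->] (u\i)--(g\j); \draw[->] (g\j)--(u\j);}
\node[vx] (s0) at (-1.8,1.3) {$s_0$};
\node[vx] (s1) at (-1.2,1.3) {$s_1$};
\node[vx] (s2) at (-0.6,1.3) {$s_2$};
\draw[->] (s0)--(s1); \draw[->] (s1)--(s2); \draw[->] (s2)--(u0);
\draw[->,very thick,rounded corners] (u4)--(4,2.8)--(-1.8,2.8)--(s0);
\draw[->,very thick,rounded corners] (v4)--(4,-0.8)--(0,-0.8)--(v0);
\end{tikzpicture}
\caption{The digraph $G(2,2)$. Thick edges have cost one, and thin edges have
cost zero.}
\label{fig:G}
\end{figure}

\begin{lemma}\label{lem:walk}
Let $W$ be a closed walk in $G$ of cost at most two that visits $u_0$ and
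$v_0$. Then $W$ consists of the two return edges, a dipath from $v_0$ to
$u_m$, and a dipath from $s_0$ to $v_m$. Each dipath contains exactly one
vertex of every layer. If $W$ visits $g_\tau$ and all of layers $\tau-1$ and
$\tau$, then one dipath contains both $u_{\tau-1}$ and $u_\tau$, and the other
contains neither.
\end{lemma}
\begin{proof}
The edges of cost zero form an acyclic digraph. To enter $u_0$ and $v_0$, the
walk needs both return edges, so it uses each exactly once. It is a single
closed walk, so the two return edges alternate, and this gives the two
dipaths. No edge skips a layer or stays within one. Hence a layer that is
fully visited has one vertex on each dipath. Finally, the dipath through
$g_\tau$ contains its only in-neighbour $u_{\tau-1}$ and its only
out-neighbour $u_\tau$.
\end{proof}

\begin{corollary}\label{cor:opt}
Every Hamiltonian dicycle has cost at least $3$ under $c$.
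\end{corollary}
\begin{proof}
Costs are integers, so a cheaper dicycle would give a closed spanning walk of
cost at most two. By Lemma~\ref{lem:walk}, one of its two dipaths contains all
of $u_0,\dots,u_m$ and the other contains none. But $u_0$ lies on the dipath
from $s_0$, and $u_m$ lies on the dipath from $v_0$.
\end{proof}

\subsection{Certifying a feasible solution}

From now on, $t\ge2$ and $0<\eps<1$ are given, and we set
\begin{equation}\label{eq:param}
N=2t+1,\qquad L=100t+5\lceil\log_2(1/\eps)\rceil+1,\qquad M=2^{L-1}.
\end{equation}
The number of vertices of $G$ is at most $2N\cdot2^L\le2^{101t+8}\eps^{-5}$.

By Fact~\ref{fact:dual}, it suffices to show that $c(T)-2-\eps$ is not in
$\Sigma_t$. We do this on a family of tours with $N$ optional extra laps. The
\emph{label} of $\tau\in[m]$ is the number $\lambda(\tau)\in[N]$ congruent to
$\tau$ modulo $N$. Lap $j$, if present, collects all vertices $g_\tau$ with
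label $j$, and this permits crossings at those places.

\begin{definition}
A pair $(a,z)$ with $a\in\{0,1\}^N$ and $z=(z_0,\dots,z_m)\in\{\pm1\}^{m+1}$ is
\emph{admissible} if $z_0=1$, $z_m=-1$, and $a_{\lambda(\tau)}=1$ whenever
$z_{\tau-1}\ne z_\tau$.
\end{definition}

An admissible pair defines a sequence of all the vertices, in three parts.
\begin{enumerate}
\item The \emph{first strand} takes one vertex from each of the layers
$0,\dots,m$ in turn, namely $v_\tau$ if $z_\tau=1$ and $u_\tau$ if
$z_\tau=-1$. It runs from $v_0$ to $u_m$.
\item The \emph{middle part} is $s_0,B_1,s_1,\dots,B_N,s_N$. Here
$B_j=(g_j,g_{j+N},\dots,g_{j+(M-1)N})$ if $a_j=1$, and $B_j$ is empty if
$a_j=0$.
\item The \emph{second strand} takes the other vertex of each layer in turn.
It runs from $u_0$ to $v_m$.
\end{enumerate}
If $a_{\lambda(\tau)}=0$, then $u_{\tau-1}$ and $u_\tau$ lie on the same strand,
and we insert $g_\tau$ between them. Let $T(a,z)$ be the tour obtained by
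closing this sequence with the edge $(v_m,v_0)$.

\begin{lemma}\label{lem:family}
For admissible $(a,z)$ we have $c(T(a,z))=2+|a|$. Moreover, for each
$h\in\J_t$, the value $h(T(a,z))$ is given on all admissible pairs by a
multilinear polynomial of degree at most $t$ in $a$ and at most $t$ in $z$.
\end{lemma}
\begin{proof}
The two return edges cost one each. So does the step from the last vertex of
a nonempty $B_j$ to $s_j$. Every other step follows a dipath of cost zero.

Assign the variables $z_\tau$ and $a_{\lambda(\tau)}$ to each of
$u_\tau,v_\tau,g_\tau$ for $\tau\ge1$, and assign $a_j$ to $s_j$ for $j\ge1$.
The variables of a vertex determine which part contains it, and the order
within a part is fixed. So the variables of two vertices determine which comes
first. They also determine whether the two are consecutive, as follows.
\begin{itemize}
\item A vertex of layer $\tau-1$ is followed by a vertex of layer $\tau$
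exactly when they lie on the same strand, unless they are
$u_{\tau-1},u_\tau$ and $a_{\lambda(\tau)}=0$.
\item The edges $(u_{\tau-1},g_\tau)$ and $(g_\tau,u_\tau)$ are used exactly
when $a_{\lambda(\tau)}=0$.
\item The edge $(s_{j-1},s_j)$ is used exactly when $a_j=0$, and the edges of
$s_{j-1},g_j,g_{j+N},\dots,s_j$ are used exactly when $a_j=1$.
\item The edges $(u_m,s_0)$, $(s_N,u_0)$, $(v_m,v_0)$ are always used, and no
further edge is ever used.
\end{itemize}
Hence a $t$-junta is a function of at most $t$ coordinates of $a$ and at most
$t$ coordinates of $z$, and it can be written as a multilinear polynomial in
these coordinates. The claim follows by linearity.
\end{proof}

The next theorem is the core of the paper. Vector-valued functions take their
values in a Euclidean space of arbitrary finite dimension.

\begin{theorem}\label{thm:core}
There is no vector-valued polynomial $Q(a,z)$, of degree at most $t$ in $a$
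and at most $t$ in $z$, such that
\begin{equation}\label{eq:sos}
\|Q(a,z)\|^2=|a|-\eps\qquad\text{for all admissible }(a,z).
\end{equation}
\end{theorem}

The point $a=0$ is never admissible, and it is the only point at which
$|a|-\eps$ is negative. We will find $N$ consecutive places among which $Q$
can hardly tell where the crossing occurs. This lets us eliminate $z$ and
extrapolate \eqref{eq:sos} to $a=0$. Extrapolation to an infeasible point is
familiar from Grigoriev's lower bound for knapsack~\cite{Gri01}.

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Suppose that $Q$ exists. For $i\in[M]$ and $j\in[N]$, let $z^{i,j}$ have entry
$1$ at the indices below $(i-1)N+j$, and entry $-1$ from that index on. The
pair $(a,z^{i,j})$ is admissible exactly when $a_j=1$. Define $\delta>0$ by
\begin{equation}\label{eq:delta}
\delta^2=N^3\,2^N\,t\,56^t\,(3/4)^L .
\end{equation}
Lemma~\ref{lem:window} (below) gives an index $i$ such that the polynomials
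$P_j(a)=Q(a,z^{i,j})$ satisfy $\|P_j(a)-P_{j'}(a)\|\le\delta$ whenever
$a_j=a_{j'}=1$.

Put $\Delta=3\sqrt N\,6^N\delta$. Using $N=2t+1\le3t$, $t\le2^t$ and
$(3/4)^5<1/4$, we get
\[
\Delta^2=648\,N^4\,t\,(72^2\cdot56)^t\,(3/4)^L
\ \le\ 2^{16+24t-2L/5}\ \le\ 2^{40t-2L/5}\ <\ \eps^2 .
\]
In particular $3^N\delta\le1$. So Lemma~\ref{lem:glue} (below) applies to
$P_1,\dots,P_N$ and gives $\eps\le\Delta$, a contradiction.
\end{proof}

We begin with an estimate for bounded polynomials. It is in the spirit of the
polynomial lower bounds for ordered search by Buhrman and de~Wolf~\cite{BW99}
and by Bun and Voronova~\cite{BV23}. We need a vector-valued form, and we prove
it directly. For a function $F$ on $\{\pm1\}^K$, let
$\partial_hF(y)$ be half the difference between its values with $y_h$ set to
$1$ and with $y_h$ set to $-1$. Let $\theta^h\in\{\pm1\}^K$ have entry $1$ at
the coordinates before $h$, and entry $-1$ elsewhere.

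\begin{lemma}\label{lem:threshold}
Let $K=2^L$, and let $F$ be a vector-valued polynomial of degree at most $t$
with $\|F\|\le1$ on $\{\pm1\}^K$. Then
\[
\sum_{h=1}^K\|\partial_hF(\theta^h)\|^2\ \le\ t\,56^t\,(3/2)^L .
\]
\end{lemma}
\begin{proof}
Construct a random partition of $[K]$, starting from the interval $[K]$. An
interval of length one becomes a part. A longer interval becomes a part with
probability $\frac14$; otherwise it is halved, and the halves are treated
independently in the same way. Give each part an independent uniform sign, and
let $Y_h$ be the sign of the part containing $h$. Let $A_h$ be the event that
$\{h\}$ is a part. Then $\Pr[A_h]=(3/4)^L$.

For a fixed partition, $F(Y)$ is a polynomial of degree at most $t$ in the
signs of the parts. By Parseval's identity, the expected squared norms of its
partial derivatives sum to at most $t$. For a part $\{h\}$, the partial
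derivative is $\partial_hF(Y)$. Averaging over the partitions gives
\begin{equation}\label{eq:influence}
(3/4)^L\sum_{h=1}^K\E\bigl[\|\partial_hF(Y)\|^2\bigm|A_h\bigr]\ \le\ t .
\end{equation}

Now fix $h$, and condition on $A_h$ throughout. The $L$ halvings that isolate
$h$ split off intervals $I_1,\dots,I_L$, which partition $[K]-\{h\}$. The
restrictions of $Y$ to these intervals are independent. The vector $\theta^h$
is constant on each $I_l$, so $Y$ agrees with $\theta^h$ on $I_l$ with some
probability $\pi_l\ge\frac18$. Let $\phi_l$ equal $1/\pi_l-1$ when they agree
on $I_l$, and $-1$ otherwise. The $\phi_l$ are independent, with
$\E[\phi_l]=0$ and $\E[\phi_l^2]=1/\pi_l-1\le7$. We have
\[
\partial_hF(\theta^h)
=\E\Bigl[\partial_hF(Y)\prod_{l=1}^L(1+\phi_l)\Bigr]
=\E\Bigl[\partial_hF(Y)\sum_{S\subseteq[L],\,|S|\le t}\ \prod_{l\in S}\phi_l\Bigr].
\]
The second equality holds because a monomial of $\partial_hF$ meets at most
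$t$ of the intervals, so for $|S|>t$ some factor $\phi_l$ is independent of
everything else in its term. The products $\prod_{l\in S}\phi_l$ are
orthogonal, and
$\sum_{s\le t}\binom Ls7^s\le56^t\sum_s\binom Ls8^{-s}=56^t(9/8)^L$.
By the Cauchy-Schwarz inequality,
\[
\|\partial_hF(\theta^h)\|^2\ \le\
56^t\,(9/8)^L\ \E\bigl[\|\partial_hF(Y)\|^2\bigm|A_h\bigr].
\]
Sum over $h$ and apply \eqref{eq:influence}.
\end{proof}

\begin{lemma}\label{lem:window}
Suppose that $Q$ has degree at most $t$ in $z$ and satisfies \eqref{eq:sos}.
Then there is an $i\in[M]$ such that
$\|Q(a,z^{i,j})-Q(a,z^{i,j'})\|\le\delta$ for all $a,j,j'$ with $a_j=a_{j'}=1$,
where $\delta$ is given by \eqref{eq:delta}.
\end{lemma}
\begin{proof}
Fix $a$ and $j<j'$ with $a_j=a_{j'}=1$. Let $\tau_1<\dots<\tau_K$ be the
indices with label $j$ or $j'$, so that $K=2M=2^L$. For $y\in\{\pm1\}^K$ define
\[
z(y)_\tau=\begin{cases}
1&\text{if }\tau<\tau_1,\\
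y_h&\text{if }\tau_h\le\tau<\tau_{h+1},\ \ 1\le h<K,\\
-1&\text{if }\tau\ge\tau_K .
\end{cases}
\]
(The coordinate $y_K$ is unused.) Signs change only at indices with label $j$
or $j'$, so $(a,z(y))$ is admissible for every $y$. By \eqref{eq:sos},
Lemma~\ref{lem:threshold} applies to $F(y)=Q(a,z(y))/\sqrt N$.

For $h=2i-1$ we have $z(\theta^h)=z^{i,j}$. Changing coordinate $h$ of
$\theta^h$ to $1$ gives $z^{i,j'}$ instead. Hence
$Q(a,z^{i,j'})-Q(a,z^{i,j})=2\sqrt N\,\partial_hF(\theta^h)$, and so
\[
\sum_{i=1}^M\|Q(a,z^{i,j})-Q(a,z^{i,j'})\|^2\ \le\ 4N\,t\,56^t\,(3/2)^L .
\]
There are $\binom N22^{N-2}\le N^22^N/8$ triples $(a,j,j')$. Add these
inequalities over the triples, and average over the $M=2^{L-1}$ values of $i$.
For some $i$, the squared differences of all the triples sum to at most
$\delta^2$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $N=2t+1$ and $3^N\delta\le1$. Let $P_1,\dots,P_N$ be vector-valued
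polynomials of degree at most $t$ on $\{0,1\}^N$. Suppose that
$\|P_j(a)\|^2=|a|-\eps$ whenever $a_j=1$, and that
$\|P_j(a)-P_{j'}(a)\|\le\delta$ whenever $a_j=a_{j'}=1$. Then
$\eps\le3\sqrt N\,6^N\delta$.
\end{lemma}
\begin{proof}
We use twice the fact that the alternating sum of a polynomial over a subcube
vanishes when the dimension of the subcube exceeds the degree.

For $a\ne0$, let $R(a)=P_j(a)$, where $j$ is the least index with $a_j=1$.
Then $\|R(a)\|^2=|a|-\eps$, and $\|R(a)-P_j(a)\|\le\delta$ for every $j$ with
$a_j=1$. For $B\subsetneq[N]$, let $a^B$ be the 0/1 vector that is zero exactly
on $B$, and put
\[
\gamma_B=\sum_{C\subseteq B}(-1)^{|B|-|C|}R(a^C),
\qquad\text{so that}\qquad R(a^B)=\sum_{C\subseteq B}\gamma_C .
\]
Suppose that $t<|B|<N$, and choose $j\notin B$. The alternating sum defining
$\gamma_B$ vanishes if $R$ is replaced by $P_j$, and this replacement moves
each term by at most $\delta$. So $\|\gamma_B\|\le2^{|B|}\delta$. It follows
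that the polynomial
\[
P(a)=\sum_{|C|\le t}\gamma_C\prod_{j\in C}(1-a_j)
\]
satisfies $\|P(a)-R(a)\|\le\eta$ for all $a\ne0$, where $\eta=3^N\delta\le1$.

Let $H(a)=\|P(a)\|^2-|a|+\eps$. For $a\ne0$ we have
$|H(a)|\le\eta(2\sqrt N+\eta)\le3\sqrt N\,\eta$. The degree of $H$ is at most
$2t<N$, so its alternating sum over $\{0,1\}^N$ vanishes. Therefore
\[
\eps\ \le\ H(0)\ \le\ \sum_{a\ne0}|H(a)|\ \le\ 3\sqrt N\,6^N\delta .\qedhere
\]
\end{proof}

\subsection{The integrality ratio}

\begin{theorem}\label{thm:tour}
With the parameters \eqref{eq:param}, the \atsp\ instance $c$ has $\opt=3$ and
$\val_t\le2+\eps$.
\end{theorem}
\begin{proof}
The tour $T(a,z^{1,1})$ with $a=(1,0,\dots,0)$ costs $3$, so $\opt=3$ by
Corollary~\ref{cor:opt}. Suppose that $c(T)-2-\eps=\sum_lh_l(T)^2$ with all
$h_l\in\J_t$. Restrict this identity to the tours $T(a,z)$. By
Lemma~\ref{lem:family}, the $h_l$ become the coordinates of a polynomial $Q$
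that Theorem~\ref{thm:core} excludes. So $c(T)-2-\eps\notin\Sigma_t$, and
Fact~\ref{fact:dual} completes the proof.
\end{proof}

These instances cannot give more than logarithmically many levels.

\begin{proposition}\label{prop:exact}
On the metric completion of $G(N,M)$, level $\lceil\log_2m\rceil+9$ of the
ordering system has value $3$.
\end{proposition}
\begin{proof}
For a tour $T$, let $\zeta_\tau=-1$ if $u_\tau$ lies on the part of $T$ from
$v_0$ to $u_m$, and let $\zeta_\tau=1$ otherwise. Thus $\zeta_m=-1$. Start with
$X=\{u_0,v_0,u_m,v_m\}$. If $\zeta_0=-1$, stop. Otherwise, binary search finds
a $\tau$ with $\zeta_{\tau-1}\ne\zeta_\tau$ after reading at most
$\lceil\log_2m\rceil$ further values $\zeta_\sigma$. Add to $X$ the
corresponding vertices $u_\sigma$, as well as $v_{\tau-1},v_\tau,g_\tau$.

In both cases $c(T[X])\ge3$. Otherwise $T[X]$ would expand to a closed walk as
in Lemma~\ref{lem:walk}. Its dipath from $v_0$ to $u_m$ would contain $u_0$ in
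the first case, and exactly one of $u_{\tau-1},u_\tau$ in the second. Both are
impossible.

The outcomes of this procedure partition the tours into classes. Each class
has its own set $X$, of size at most $\lceil\log_2m\rceil+7$, and its indicator
$\chi$ is a junta on $X$. By Lemma~\ref{lem:shortcut},
\[
\chi\cdot(c(T)-3)=\chi\cdot\bigl(c(T)-c(T[X])\bigr)+\chi\cdot\bigl(c(T[X])-3\bigr)
\]
is a sum of nonnegative $(|X|+2)$-juntas. Summing over the classes shows that
the value is at least $3$. It is at most $3$ because evaluation at an optimal
tour is a feasible solution.
\end{proof}

\section{Path ATSP}

We keep the metric $c$ and take $p=v_0$ and $q=v_m$. A solution no longer pays
for the closing edge $(v_m,v_0)$, but it still needs the extra lap.

\begin{theorem}\label{thm:path}
With the parameters \eqref{eq:param}, this \pathatsp\ instance has $\opt=2$ and
$\val_t\le1+\eps$.
\end{theorem}
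\begin{proof}
Adding the edge $(v_m,v_0)$ to a Hamiltonian dipath from $p$ to $q$ gives a
Hamiltonian dicycle and raises the cost by one. So $\opt\ge2$ by
Corollary~\ref{cor:opt}. Deleting this edge from $T(a,z)$ leaves a Hamiltonian
dipath $T'(a,z)$ from $p$ to $q$, of cost $1+|a|$. Hence $\opt=2$.

The proof of Lemma~\ref{lem:family} determines the linear order along
$T'(a,z)$, so its degree bound also holds for juntas on dipaths. If
$c(T)-1-\eps$ were in $\Sigma_t$, then restricting it to the dipaths $T'(a,z)$
would give a polynomial $Q$ with $\|Q(a,z)\|^2=|a|-\eps$, contrary to
Theorem~\ref{thm:core}. Now apply Fact~\ref{fact:dual}.
\end{proof}

Theorems~\ref{thm:tour} and~\ref{thm:path} together prove
Theorem~\ref{thm:main}. To obtain Corollary~\ref{cor:main} for $t'$ levels of
the Lasserre system, apply Theorem~\ref{thm:main} with $t=(k+4)(t'+1)$ and with
$\eps/2$ in place of $\eps$, and use Proposition~\ref{prop:lasserre}. The
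instance has $2^{O(t')}$ cities, and the ratios are at least
\[
\frac3{2+\eps/2}\ \ge\ \frac32-\eps
\qquad\text{and}\qquad
\frac2{1+\eps/2}\ \ge\ 2-\eps .
\]
The statement for the other two systems follows from their comparison with the
Lasserre system~\cite{Lau03}.

\end{document}
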